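\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\pr{\operatorname{pr}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\wt{\widetilde}
\def\pp{\medskip{\parindent 0pt \it Proof.\ }}

\begin{document}
\title[Relative framing and singular tori]
{Relative framing of transverse knots and singular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov proved that curves transverse to an oriented plane field $C$ on an oriented $3$-manifold $M$ have a relative framing if the Euler class of $C$ has finite order, if $M$ is closed, irreducible and atoroidal, or if $C$ is a tight contact structure. In the tight case his proof rests on Gabai's theorem that the singular and the embedded Thurston norms agree.

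We give a proof that uses neither Gabai's theorem nor foliations, sutured manifolds or the Torus Theorem. We show directly, by cutting and pasting in two-fold coverings, that a singular torus is homologous to a disjoint union of embedded spheres and tori. All three cases follow. Eliashberg's inequality for embedded spheres and tori remains the only input from contact topology.
\end{abstract}

\maketitle

\section{Introduction}
Below $M$ is an oriented $3$-manifold, possibly noncompact, $C\subset TM$ is an oriented plane field, and $e_C\in H^2(M)$ is its Euler class. Homology and cohomology have integer coefficients, and surfaces are compact and oriented. We write $T=S^1\times S^1$ and call any continuous map $T\to M$ a {\em singular torus.\/}

A {\em transverse curve\/} is an immersion $S^1\to M$ whose velocity never lies in $C$. Its normal bundle is the pull back of $C$, so a trivialization of $C$ frames all transverse curves at once. If $e_C\neq 0$, no trivialization exists. One can still frame a single curve and carry the framing along homotopies of transverse curves. When the outcome is independent of the homotopy, one gets the {\em relative framing\/} of V.~Chernov~\cite{Chernov}. His main result, Theorem~\ref{main} below, says that this happens for three large classes of pairs $(M,C)$.

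A loop of curves sweeps out a singular torus, and the obstruction is the value of $e_C$ on this torus. The hypotheses of the theorem easily control the values of $e_C$ on {\em embedded\/} spheres and tori. The difficulty is to pass from singular tori to embedded ones.

For tight $C$ this passage is made in~\cite{Chernov} by a theorem of D.~Gabai~\cite[Corollary 6.18]{Gabai}, whose proof constructs sutured manifold hierarchies and taut foliations. (The atoroidal case is treated in~\cite{Chernov} separately, by the Sphere Theorem and obstruction theory.) U.~Kaiser~\cite{Kaiser} applies Gabai's theorem in the same way to skein modules. L.~Person~\cite{Person} reproved Gabai's theorem without foliations, but his proof builds on the sutured manifold theory of M.~Scharlemann~\cite{Scharlemann}. Singular tori can also be studied through the Torus Theorem and the characteristic submanifold, as in the work of E.~Kalfagianni~\cite{Kalfagianni}.

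We prove the required case of Gabai's theorem, see Theorem~\ref{tori}, from Poincar\'e duality and the Loop Theorem. The idea is as follows. A tower of two-fold coverings replaces a singular annulus by an embedded surface of no greater complexity. To apply this to a torus, we unwrap the torus $2^k$ times and cut it into annuli. The complexity lost in cutting and regluing is independent of $k$, while the homology class gets multiplied by $2^k$. So the class has complexity zero.

The tools are classical. Towers are due to C.~Papakyriakopoulos~\cite{Papa}. Towers of two-fold coverings, and their application to planar surfaces, are due to A.~Shapiro and J.~H.~C.~Whitehead~\cite{SW}. Such towers are applied to closed surfaces, together with Gabai's theorem, in~\cite{ACS}. The cutting and pasting in Lemma~\ref{descent} and the last step in~\ref{prooftori} adapt W.~Thurston's proofs~\cite{Thurston} that his norm is subadditive and homogeneous. The reduction in Lemma~\ref{monodromy} is Chernov's. The contribution of this paper is the unwrapping argument that combines these tools.

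\section{Relative framing}

\subsection{Covering $\pr_{\mathcal T}:\mathcal F_{\mathcal T}\to\mathcal T$}
Fix a connected component $\mathcal T$ of the space of transverse curves. Denote by $\mathcal F_{\mathcal T}$ the space of pairs formed by a curve $\tau\in\mathcal T$ and a homotopy class of nowhere zero sections of $\tau^*C$. Adding full twists is a free transitive action of $\Z$ on these homotopy classes, and a section over $\tau$ extends to all nearby curves. Hence the forgetful map $\pr_{\mathcal T}:\mathcal F_{\mathcal T}\to\mathcal T$ is a principal $\Z$-bundle.

\begin{defin}[of relative framing, see~\cite{Chernov}]
A {\em relative framing\/} on $\mathcal T$ is a continuous section of $\pr_{\mathcal T}$.
\end{defin}

\begin{lem}\label{monodromy}
If $e_C(f_*[T])=0$ for all singular tori $f$, then every $\mathcal T$ has a relative framing.
\end{lem}

\pp A loop in $\mathcal T$ is a map $f:S^1\times S^1\to M$. The oriented plane bundle $f^*C$ has zero Euler number, so it has a nowhere zero section. The restrictions of this section to the circles $S^1\times\{t\}$ form a closed lift of the loop. Thus $\pr_{\mathcal T}$ has trivial monodromy. Since $\mathcal T$ is connected and locally path connected, the bundle is trivial.
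\qed

\subsection{Existence of relative framings}
A contact structure is {\em tight\/} if no embedded disk has boundary tangent to $C$ and is transverse to $C$ along that boundary. The manifold $M$ is {\em irreducible\/} if all its embedded spheres bound balls. As in~\cite{Chernov}, a closed $M$ is {\em atoroidal\/} if no singular torus in it is $\pi_1$-injective. We quote two results.

\smallskip
{\em The Loop Theorem,\/} see~\cite[Chapters 4 and 6]{Hempel}. If some component of a properly embedded two-sided surface $\Sigma$ in a $3$-manifold is not $\pi_1$-injective, then there is an embedded disk $D$ such that $D\cap\Sigma=\p D$ and $\p D$ bounds no disk in $\Sigma$.

\smallskip
{\em Eliashberg's inequality\/}~\cite[Theorem 2.2.1]{Eliashberg}. Let $C$ be tight and let $\Sigma\subset M$ be a closed connected embedded surface. Then $e_C([\Sigma])=0$ if $\Sigma$ is a sphere, and $|e_C([\Sigma])|\leq-\chi(\Sigma)$ otherwise.

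\smallskip
The next statement is a special case of Gabai's theorem. It is proved independently in Section~\ref{singular}.

\begin{thm}\label{tori}
For every singular torus $f:T\to M$, the class $f_*[T]\in H_2(M)$ is represented by a (possibly empty) disjoint union of embedded spheres and tori.
\end{thm}

\begin{thm}[Chernov~\cite{Chernov}]\label{main}
Assume any one of the following:
\begin{description}
\item[1] $e_C$ has finite order in $H^2(M)$;
\item[2] $M$ is closed, irreducible and atoroidal (for instance, $M$ is closed and has a metric of negative sectional curvature);
\item[3] $C$ is a tight contact structure.
\end{description}
Then every connected component $\mathcal T$ of the space of curves transverse to $C$ has a relative framing. In the first two cases $C$ need not be contact.
\end{thm}

\pp By Lemma~\ref{monodromy} and Theorem~\ref{tori}, it is enough to check that $e_C$ vanishes on embedded spheres and tori.

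{\em Under condition 1,\/} $e_C$ vanishes on all of $H_2(M)$.

{\em Under condition 3,\/} this is Eliashberg's inequality.

{\em Under condition 2,\/} embedded spheres are zero-homologous. An embedded torus is not $\pi_1$-injective, so by the Loop Theorem it compresses to an embedded sphere and is zero-homologous too. A closed negatively curved $M$ is covered by $\R^3$, by Hadamard's theorem, and so is irreducible. It is atoroidal because $\pi_1(M)$ contains no $\Z^2$, by Preissman's theorem. See~\cite{DoCarmo} for both theorems.
\qed

\section{Singular tori}\label{singular}
In this section maps and manifolds are piecewise linear, which in dimension three is no loss of generality. All $3$-manifolds are oriented.

\subsection{Resolutions and two-fold coverings}
For a surface $\Sigma$ with $s(\Sigma)$ sphere components, put
$$\nu(\Sigma)=-\chi(\Sigma)+2s(\Sigma).$$
If $\Sigma$ is closed, then $\nu(\Sigma)\geq 0$, with equality exactly when $\Sigma$ consists of spheres and tori.

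\begin{defin}[of resolutions]
A map $g:F\to N$ of a surface to a $3$-manifold is {\em admissible\/} if $g^{-1}(\p N)=\p F$ and $g|_{\p F}$ is an immersion into $\p N$ whose only singularities are transverse double points. Let $\Gamma\subset\p N$ be a regular neighborhood of $g(\p F)$. Smoothing all the double points according to the orientation turns $g(\p F)$ into an oriented embedded $1$-manifold $c\subset\Gamma$.

A {\em resolution\/} of $g$ is a properly embedded surface $\Sigma\subset N$ such that $\p\Sigma=c$ and $[\Sigma]=g_*[F]$ in $H_2(N,\Gamma)$. We put $x(g)$ to be the least value of $\nu$ on resolutions of $g$. For closed $F$ this number depends only on $a=g_*[F]\in H_2(N)$. It is the Thurston norm of $a$, and we also denote it by $x(a)$.
\end{defin}

Resolutions always exist. Indeed, we may take $N$ compact, and then $g_*[F]$ is dual to a map $N\to S^1$ that is constant on $\p N\setminus\Gamma$. Since $\p g_*[F]=[c]$ in $H_1(\Gamma)$, we can arrange that on $\Gamma$ the preimage of a regular value is $c$. The full preimage of this value is a resolution.

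\begin{lem}\label{descent}
Let $g:F\to N$ be admissible and let $g=p\circ g'$, where $p:N'\to N$ is either the inclusion of a submanifold neighborhood of $g(F)$ or a two-fold covering. Then $x(g)\leq x(g')$.

In particular, if $F=F_1\sqcup F_2$, then $x(g)\leq x(g|_{F_1})+x(g|_{F_2})$.
\end{lem}

\pp The last assertion is the case of the trivial covering $N\sqcup N\to N$. For an inclusion, every resolution of $g'$ is a resolution of $g$.

Let $p$ be a two-fold covering and let $G$ be a resolution of $g'$. The immersion $\iota=p|_G$ has no triple points, and $\iota(\p G)$ is $g(\p F)$ with some of its double points smoothed. After a small isotopy of $G$ fixing $\p G$, the immersion is self-transverse. Its double curves are disjoint arcs and circles. Let $L\subset G$ be their preimage. An ordering of the two oriented sheets along a double curve orients the curve, and the other ordering gives the other orientation. So the sheets are not interchanged along a double circle, and $\iota$ embeds each component of $L$.

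{\em Suppose that a circle of $L$ bounds a disk in $G$.\/} Take an innermost such disk $D$. Its interior misses $L$, since the arcs of $L$ end on $\p G$. Thus $\iota(D)$ is an embedded disk that meets a second sheet just along its boundary. Remove from the second sheet a thin annulus around this circle, and glue in two parallel copies of $\iota(D)$. This deletes one double circle, creates no double points, and preserves the boundary and the homology class. It raises $\chi(G)$ by $2$ and $s(G)$ by at most $1$, so $\nu(G)$ does not increase. Repeating this, we may assume that no circle of $L$ bounds a disk in $G$.

{\em Now cut and paste\/} along all the double curves, respecting orientations. This smooths the remaining double points of the boundary and gives a resolution $\Sigma$ of $g$ with $\chi(\Sigma)=\chi(G)$. If a sphere component of $\Sigma$ contained seams, they would be circles, and an innermost one would give a disk in $G$ bounded by a circle of $L$. Hence all sphere components of $\Sigma$ are components of $G$, and $\nu(\Sigma)\leq\nu(G)$.
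\qed

\subsection{Towers, spheres and annuli}

\begin{lem}\label{tower}
Let $F$ be connected. Every admissible map $g_0:F\to N_0$ factors through an admissible map $g:F\to N$ such that $N$ is compact and connected, $\p N\neq\emptyset$, the map $g^*:H^1(N)\to H^1(F)$ is injective, and $x(g_0)\leq x(g)$.
\end{lem}

\pp Make $g_0$ simplicial and regard it as a map $g$ to a regular neighborhood $N$ of its image $K$. Suppose that $\ker g^*\neq 0$. As $H^1(F)$ is torsion free, the kernel contains a primitive class. Its reduction modulo $2$ defines a connected two-fold covering $N'\to N$, and $g$ lifts to a map $g':F\to N'$.

The complex $g'(F)$ has more simplices than $K$. Otherwise it would be a section of the covering over $K$, which is impossible because $N$ deformation retracts to $K$. Repeat the construction with $g'$, keeping the triangulation of $F$. The image never has more simplices than $F$, so the process stops. Lemma~\ref{descent} gives the inequality.
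\qed

\medskip
We use two consequences of Poincar\'e duality for a compact $N$:
\begin{description}
\item[a] the sum of the genera of the components of $\p N$ is at most the rank of $H^1(N)$;
\item[b] if $H^1(N)\to H^1(\p N)$ is injective, then $H_2(\p N)\to H_2(N)$ is onto.
\end{description}
For {\bf a}, recall that the image of $H^1(N)$ in $H^1(\p N)$ has half the rank of $H^1(\p N)$. For {\bf b}, the first map is dual to $H_2(N,\p N)\to H_1(\p N)$, so the claim follows from the exact sequence of the pair.

\begin{lem}\label{annuli}
\begin{description}
\item[1] If $N$ is compact and $H^1(N)=0$, then $x$ vanishes on $H_2(N)$.
\item[2] In any $3$-manifold, $x$ vanishes on the class of every map of a sphere.
\item[3] If $g:A\to N$ is an admissible map of an annulus and the two circles of $\p A$ have disjoint images, then $x(g)\leq 0$.
\end{description}
\end{lem}

\pp In statement 1, the components of $\p N$ are spheres by {\bf a} and generate $H_2(N)$ by {\bf b}. So every class is represented by parallel copies of them. Statement 2 follows from statement 1 and Lemma~\ref{tower}.

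In statement 3 we may assume, by Lemma~\ref{tower}, that $N$ is compact and that $H^1(N)$ injects into $H^1(A)=\Z$. The images $\delta_0,\delta_1$ of the boundary circles remain disjoint. Orient them so that $g(\p A)=\delta_1-\delta_0$. Every nonzero $u\in H^1(N)$ satisfies $u(\delta_0)=u(\delta_1)\neq0$. Hence, by {\bf a} and {\bf b}, $\p N$ consists of spheres and at most one torus, and these generate $H_2(N)$.

We claim that $[\delta_0]=[\delta_1]$ in $H_1(\p N)$. This is clear if there is no torus. If there is one, then by {\bf a} a nonzero $u$ exists, so both curves lie on the torus. Being disjoint, they have proportional classes there. Since $u$ takes the same nonzero value on both, the classes are equal.

Thus the smoothing $c$ of $g(\p A)$ is zero-homologous in $\p N$. Its inessential circles bound disks in $\p N$. Its essential circles are parallel on the torus, with equally many in each direction. They bound annuli, obtained by successively pairing off adjacent circles of opposite directions. Push these disks and annuli into $N$ to different depths. We get a properly embedded union $\Sigma$ of disks and annuli with $\p\Sigma=c$.

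The class $g_*[A]-[\Sigma]\in H_2(N,\Gamma)$ has zero boundary, so it comes from $H_2(N)$. Therefore $\Sigma$, together with suitably oriented parallel copies of components of $\p N$ placed deeper in the collar, is a resolution of $g$. It consists of disks, annuli, spheres and tori, so $x(g)\leq0$.
\qed

\subsection{Unwrapping a torus}

\begin{emf}\label{prooftori}{\em Proof of Theorem~\ref{tori}.\/}
Homotope $f$ to a piecewise linear map into the interior of $M$. By Lemma~\ref{tower}, we may replace $M$ by a compact connected $N$ with $\p N\neq\emptyset$ for which $f^*:H^1(N)\to H^1(T)$ is injective. We have to show that $x(a)=0$, where $a=f_*[T]\in H_2(N)$. If $H^1(N)=0$, this is statement 1 of Lemma~\ref{annuli}. Otherwise there is $\psi\in H^1(N)$ with $f^*\psi\neq0$.

\medskip
{\em Step 1. Choosing the cut.\/}
Represent $\psi$ by a map $\theta:N\to\R/\Z$ transverse to $0$, and put $S=\theta^{-1}(0)$. Compress $S$ as long as possible, changing $\theta$ accordingly. By the Loop Theorem, all components of $S$ are then $\pi_1$-injective.

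Make $f$ transverse to $S$. If a circle of $f^{-1}(S)$ bounds a disk in $T$, then its image is contractible in $S$. Redefine $f$ on the disk by such a contraction and push it off $S$. This reduces the number of circles, preserves $f^*\psi$, and changes $a$ by the class of a map of a sphere. By Lemma~\ref{descent} and statement 2 of Lemma~\ref{annuli}, it does not change $x(a)$.

So we may assume that $f^{-1}(S)$ consists of $m$ parallel essential circles, and that $f$ immerses them in $S$ with only transverse double points. Let $b$ be the number of circles in the smoothing of their image, oriented by the coorientation of $S$.

\medskip
{\em Step 2. The numbers $x(2^ka)$ are bounded.\/}
Let $\wt\theta:\wt N\to\R$ be the lift of $\theta$ to the corresponding infinite cyclic covering. Put
$$S_j=\wt\theta^{-1}(j),\qquad X_n=\wt\theta^{-1}([0,n]).$$
Let $\wt T\to\wt N$ be the pull back of $f$, and let $g_n:F_n\to X_n$ be its part over $X_n$. The map $g_n$ is admissible. The class $f^*\psi$ is nonzero but vanishes on the circles of $f^{-1}(S)$. Hence the components of $\wt T$ are infinite cylinders, and the lifts of these circles are their cores. The compact surface $F_n$ is bounded by $m$ such cores over $S_0$ and $m$ over $S_n$. So it consists of $m$ annuli.

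An annulus $A$ that runs from $S_0$ to $S_n$ has $x(g_n|_A)\leq0$, by statement 3 of Lemma~\ref{annuli}. An annulus with both ends over $S_0$ is the part of a cylinder between two of the $m$ circles over $S_0$. Hence it belongs to a finite list that does not depend on $n$. For each $A$ on this list, a resolution in $X_n$ remains a resolution for all larger $n$, so $x(g_n|_A)$ is bounded above independently of $n$. After a deck translation, the same argument applies to annuli with both ends over $S_n$. By Lemma~\ref{descent}, there is a constant $B$ such that
$$x(g_n)\leq B\quad\text{for all }n.$$

Gluing $S_0$ to $S_n$ turns $X_n$ into the $n$-fold cyclic covering $N_n$ of $N$, and turns $F_n$ into an $n$-fold covering of $T$. The class $a_n\in H_2(N_n)$ of this singular surface projects to $na$.

Take a resolution $\Sigma$ of $g_n$ with $\nu(\Sigma)\leq B$. Its boundary consists of the same $b$ circles in $S_0$ and in $S_n$, with opposite orientations. So $\Sigma$ glues up to a closed embedded surface $\widehat\Sigma\subset N_n$. The classes $[\widehat\Sigma]$ and $a_n$ agree relative to a regular neighborhood of a graph in $S$. That neighborhood has $H_2=0$, so they agree in $H_2(N_n)$. The gluing preserves $\chi$ and creates at most $b$ spheres. Thus $x(a_n)\leq B+2b$.

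For $n=2^k$, the covering $N_n\to N$ is a composition of two-fold coverings. Lemma~\ref{descent} gives
$$x(na)\leq x(a_n)\leq B+2b.$$

\medskip
{\em Step 3. Dividing by $n$.\/}
Fix $n=2^k>B+2b$ and a closed embedded surface $R\subset N$ with $[R]=na$ and $\nu(R)<n$. Label each point of $N\setminus R$ by the intersection number modulo $n$ of $R$ with a path to this point from $\p N$. Loops, and paths with both ends on $\p N$, have intersection number with $R$ divisible by $n$. So the label is well defined and is zero on $\p N$.

For $0\leq j<n$, let $R_j$ be the union of those components of $R$ whose positive crossing changes the label from $j$ to $j+1$. For $0<j<n$, the region labeled $j$ misses $\p N$ and gives a homology between $R_{j-1}$ and $R_j$. Hence $n[R_j]=na$ for every $j$. The group $H_2(N)\cong H^1(N,\p N)$ is torsion free, so $[R_j]=a$.

The $n$ nonnegative integers $\nu(R_j)$ add up to $\nu(R)<n$. One of them is therefore zero, and $x(a)=0$.
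\qed
\end{emf}

\begin{rem}
The proof of Theorem~\ref{main} shows that relative framings exist whenever $e_C$ vanishes on all embedded spheres and tori. The argument of this section is specific to tori, and we do not claim a new proof of Gabai's theorem in higher genus.
\end{rem}

\end{document}
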